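\documentclass[12pt]{amsart}

\usepackage{amssymb, amscd, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{Notation}{Notation}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\YY}{\mathcal{Y}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\corank}{corank}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

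\title[Tate-Shafarevich groups and singularities]
{Tate-Shafarevich groups over function fields and Cohen-Macaulay singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realize the divisible part of the $l$-primary Brauer group of a surface
over a finite field, with trivial Picard scheme in degree zero, on the punctured spectrum of a
four-dimensional Cohen-Macaulay isolated singularity over the algebraic closure.
As a consequence, the Birch and Swinnerton-Dyer conjecture for all abelian varieties over
global function fields follows from a statement of local algebra
that involves no Galois action and whose complex analogue is true.
\end{abstract}

\maketitle


\section{Introduction}

For an abelian variety $A$ over a global field $K$ of characteristic $p$,
all that remains of the conjecture of Birch and Swinnerton-Dyer is a finiteness statement.
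Extending work of Tate \cite{Tat68}, Schneider \cite{Sch82} and Bauer \cite{Bau92},
Kato-Trihan \cite{KT03} deduced the full conjecture from finiteness of one primary component of $\Sha(A)$.
Geisser-Suzuki \cite{GS20} showed that $\Sha(A)$ is finite exactly when
the Weil-\'etale cohomology of the N\'eron model is finitely generated,
and expressed the leading coefficient of $L(A, s)$ through this cohomology.
Finiteness for all $A$ amounts to the Tate conjecture for divisors on surfaces over finite fields.
It is known, for example, for constant $A$ \cite{Mil68}, in analytic rank zero \cite{KT03},
and for elliptic curves of analytic rank one \cite{Qiu22}.
The recent proof of the Tate conjecture for abelian varieties over finite fields
leaves general surfaces untouched (see \cite{Mil26}).

The complex counterpart of the Tate conjecture for divisors is the Lefschetz theorem on $(1, 1)$-classes.
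In its simplest case, it says that a projective variety $Y$, singular or not,
with $H^{2}(Y, \Order) = 0$ has $H^{2}(Y, \Z)$ generated by line bundles,
so that $\Br(Y) = H_{\et}^{2}(Y, \Gm)$ has finite torsion.
This last statement mentions neither Hodge structures nor Galois actions,
and makes sense over any algebraically closed field.
In this paper we show that in characteristic $p$
this simplest case already contains the whole Tate conjecture for divisors,
and that the same is true of its local version.
Let $k$ be an algebraic closure of $\F_{q}$.
We write $M\{l\}$ for the $l$-primary torsion part of an abelian group $M$.

\begin{Thm} \label{thm: main}
	Let $X_{0}$ be a smooth projective geometrically connected surface over $\F_{q}$
	with $H^{1}(X_{0}, \Order) = 0$. Then there exist
	\begin{enumerate}
		\item
			a projective threefold $Y$ over $k$ with simple normal crossings,
			three components and no triple points, satisfying $H^{1}(Y, \Order) = H^{2}(Y, \Order) = 0$, and
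		\item
			a four-dimensional complete Cohen-Macaulay local $k$-algebra $R$ with residue field $k$
			whose punctured spectrum $U$ is regular,
	\end{enumerate}
	such that for every prime $l \ne p$,
		\[
			\corank \Br(X_{0})\{l\} = \corank \Br(Y)\{l\} = \corank \Br(U)\{l\}.
		\]
\end{Thm}

There is no condition on $p$, on the geometric genus of $X_{0}$, or on the slopes of Frobenius.
If $X_{0}$ is the minimal model of a non-isotrivial elliptic curve $E$ over $\F_{q}(t)$,
then the common corank is that of $\Sha(E)\{l\}$.
Together with a reduction due to Yuan \cite{Yua21}, the theorem gives the following.

\begin{Thm} \label{thm: BSD}
	Let $l \ne p$ be a prime. Assume one of the following statements over $k$.
	\begin{enumerate}
		\item[(G)]
			$\Br(Y)\{l\}$ is finite for every projective simple normal crossing threefold $Y$
			with $H^{1}(Y, \Order) = H^{2}(Y, \Order) = 0$.
		\item[(L)]
			$\Br(U)\{l\}$ is finite for the punctured spectrum $U$ of every
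			four-dimensional complete Cohen-Macaulay isolated singularity.
	\end{enumerate}
	Then for every abelian variety $A$ over a global field of characteristic $p$,
	the group $\Sha(A)$ is finite,
	the Weil-\'etale cohomology of the N\'eron model is finitely generated,
	and the Birch and Swinnerton-Dyer conjecture holds.
	Conversely, finiteness of all these groups $\Sha(A)$ implies
	\textup{(G)} and \textup{(L)} for the threefolds and rings of Thm.\ \ref{thm: main}.
\end{Thm}

The complex analogue of (L) holds because the exponential sequence identifies
the class group of an isolated singularity of depth at least four
with the second cohomology of its link (compare \cite{Fle81}).
For complete intersections, (L) is known in all characteristics:
the group vanishes by the purity theorem conjectured by Gabber \cite{CS24}.
We prove neither (G) nor (L),
and so we do not obtain finiteness of $\Sha(A)$ in any new case.
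What is new is that the arithmetic conjecture is an instance of these two geometric statements.
In the opposite direction, Shuddhodan-Srinivas \cite{SS26} describe
N\'eron-Severi groups of singular proper schemes over finite fields
and relate their description to the Tate conjecture.

The proof starts from the description of Weil-\'etale cohomology as the fiber of Frobenius minus one.
We realize this operator as a map in a Mayer-Vietoris sequence.
The Tate classes form the kernel of $F^{\ast} - q$, where $F$ is the Frobenius morphism,
but this operator need not be injective on $H^{2}(\Order)$.
The key step (\S \ref{sec: Verschiebung}) is to choose a Lefschetz pencil
and cancel its relative Frobenius from both $F$ and $q$.
What is left of $F$ is a base change of the Frobenius of $\PP^{1}$,
which is injective on coherent cohomology since $\PP^{1}$ is Frobenius split.
What is left of $q$ is the Verschiebung of the Jacobian, which acts by zero.
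In \S \ref{sec: threefolds} and \S \ref{sec: gluing} we build $Y$ from these two maps.
In \S \ref{sec: contraction} we make $Y$ the exceptional divisor of an isolated singularity,
an idea that comes from Kapovich-Koll\'ar \cite{KK14},
and in \S \ref{sec: Brauer} we compute its Brauer group.

\begin{Notation}
	The surface $X_{0}$ is as in Thm.\ \ref{thm: main}.
	We put $X = X_{0} \otimes_{\F_{q}} k$,
	and $F \colon X \to X$ is the $k$-linear $q$-th power Frobenius morphism.
	Varieties are over $k$, and smooth varieties are connected.
	The letter $l$ denotes a prime different from $p$; no construction below depends on it.

	For a scheme $Z$ of finite type over $k$, we put $H^{i}(Z) = H_{\et}^{i}(Z, \Q_{l}(1))$.
	The subspace of $H^{2}(Z)$ spanned by the classes of line bundles is $\Alg(Z)$.
	If $Z$ is proper, we put
		\[
			T(Z) = H^{2}(Z) / \Alg(Z).
		\]
	Weights are taken with respect to any model over a finite field.
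\end{Notation}


\section{Brauer groups and Tate classes}

We recall some standard facts.
For proper $Z$, the Kummer sequence identifies $\Br(Z)\{l\}$ with the cokernel of
$\Pic(Z) \otimes \Q_{l} / \Z_{l} \to H_{\et}^{2}(Z, \Q_{l} / \Z_{l}(1))$. Hence
	\begin{equation} \label{eq: corank}
		\corank \Br(Z)\{l\} = \dim T(Z).
	\end{equation}
A dominant morphism of smooth projective surfaces induces an injection on $T$ by the projection formula,
and a bijection if it is birational.
In particular, a rational map from a smooth projective surface to a proper variety induces a map on $T$.

Let $Z$ be smooth and projective and $Z^{\circ} \subset Z$ dense open.
The kernel of $H^{2}(Z) \to H^{2}(Z^{\circ})$ is spanned by classes of divisors.
The image is the weight zero part $W_{0} H^{2}(Z^{\circ})$,
since the third cohomology of $Z$ with support in the complement has positive weights (\cite[\S 3.3]{Del80}).
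As line bundles on $Z^{\circ}$ extend to $Z$, we get
	\begin{equation} \label{eq: open}
		T(Z) = W_{0} H^{2}(Z^{\circ}) / \Alg(Z^{\circ}).
	\end{equation}
If moreover $H^{1}(Z, \Order) = 0$, then $\Pic^{0}_{Z} = 0$,
so that $H^{1}(Z) = 0$ and $\Alg(Z) = \Pic(Z) \otimes \Q_{l}$.

\begin{Prop} \label{prop: Tate}
	We have $\corank \Br(X_{0})\{l\} = \dim \Ker(F^{\ast} - q \mid T(X))$.
\end{Prop}

\begin{proof}
	This is the calculation of \cite[\S 5]{Tat68}.
	By the Kummer and Hochschild-Serre sequences, the left-hand side is the dimension of
	the Galois invariants of $H^{2}(X)$ modulo those of $\Alg(X)$.
	The intersection form is non-degenerate on $\Alg(X)$,
	so $H^{2}(X) \cong \Alg(X) \oplus T(X)$ as Galois modules.
	The geometric Frobenius element acts as $q^{-1} F^{\ast}$.
\end{proof}


\section{The Jacobian of a Lefschetz pencil}

Let $H$ be a very ample divisor on $X$ and $m \ge 3$.
By \cite[Thm.\ 2.5]{Kat73}, the system $|m H|$ contains a Lefschetz pencil.
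It need not be defined over $\F_{q}$.
Let $\beta \colon S \to X$ be the blow-up of its base points and $f \colon S \to \PP^{1}$ the resulting fibration.
Any exceptional curve is a section.
Each singular fiber has exactly one node, where $f$ has the formal shape $t = x y$.

All fibers are irreducible.
Indeed, suppose that $m H \sim C_{1} + C_{2}$ with $C_{i}$ effective of degree $d_{i} = C_{i} \cdot H \ge 1$.
The Hodge index theorem gives
	\[
		C_{1} \cdot C_{2} = m d_{1} - C_{1}^{2} \ge m d_{1} - \frac{d_{1}^{2}}{H^{2}}
		= \frac{d_{1} d_{2}}{H^{2}} \ge \frac{m H^{2} - 1}{H^{2}} \ge 2,
	\]
which is impossible for a curve with only one node.
We take $m$ so large that the fibers have arithmetic genus $g \ge 2$.

Let $\pi \colon J \to \PP^{1}$ be the compactified Jacobian,
the moduli scheme of torsion-free sheaves of rank one and degree zero on the fibers of $f$.
Let $j \colon S \to J$ be the Abel map defined by a section.
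We use the following results (\cite{Igu56}, \cite{OS79}, \cite{AK80};
see \cite{CKV15} for the local structure and \cite{EGK02} for the last assertion).
\begin{itemize}
	\item
		$J$ is a smooth projective variety, flat over $\PP^{1}$.
		Over the locus where $f$ is smooth, it is the Jacobian.
	\item
		A singular fiber $J_{s}$ is obtained from a $\PP^{1}$-bundle over an abelian variety $G$
		of dimension $g - 1$ by identifying two disjoint sections through a translation of $G$.
	\item
		For every $s \in \PP^{1}(k)$,
		the map $j^{\ast} \colon \Pic^{0}_{J_{s}} \to \Pic^{0}_{S_{s}}$ is an isomorphism of group schemes.
\end{itemize}

\begin{Prop} \label{prop: coherent J}
	We have $H^{1}(J, \Order) = 0$ and $H^{2}(J, \Order) = H^{1}(\PP^{1}, R^{1} \pi_{\ast} \Order)$.
	The map $j^{\ast} \colon H^{2}(J, \Order) \to H^{2}(S, \Order)$ is bijective,
	and $R^{1} f_{\ast} \Order$ is a sum of line bundles of negative degree.
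\end{Prop}

\begin{proof}
	Translations act trivially on $H^{\ast}(G, \Order)$.
	Hence the normalization sequence of a singular fiber gives exact sequences
		\[
			0 \to H^{i - 1}(G, \Order) \overset{\partial}{\to} H^{i}(J_{s}, \Order) \to H^{i}(G, \Order) \to 0.
		\]
	Up to sign, $\partial$ is linear over the ring $H^{\ast}(J_{s}, \Order)$,
	so its image is the ideal generated by $\partial(1)$.
	Thus this ring is generated in degree one and has dimension $\binom{g}{i}$ in degree $i$,
	just as for a smooth fiber.
	The sheaves $R^{i} \pi_{\ast} \Order$ are therefore locally free and commute with base change.
	The cup product on $R^{1} \pi_{\ast} \Order$ is alternating, since it is so generically.
	It gives a surjection $\bigwedge^{2} R^{1} \pi_{\ast} \Order \to R^{2} \pi_{\ast} \Order$
	of bundles of equal rank, hence an isomorphism.

	Taking tangent spaces of the Picard schemes,
	we see that $j^{\ast} \colon R^{1} \pi_{\ast} \Order \to R^{1} f_{\ast} \Order$ is an isomorphism.
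	This bundle has no non-zero sections because $H^{1}(S, \Order) = 0$,
	so it is a sum of line bundles of negative degree.
	Then the same holds for $R^{2} \pi_{\ast} \Order$.
	The result follows from the Leray spectral sequences.
\end{proof}

Let $[q]$ be the rational self-map of $J$ given by multiplication by $q$.
It is defined on the smooth fibers, so $[q] \circ j$ is a rational map from $S$ to $J$.

\begin{Prop} \label{prop: etale J}
	The map $j^{\ast} \colon T(J) \to T(S)$ is bijective, and $([q] \circ j)^{\ast} = q \, j^{\ast}$ on $T(J)$.
\end{Prop}

\begin{proof}
	Let $C \subset \PP^{1}$ be a dense affine open over which $f$ is smooth,
	with preimages $S^{\circ}$ and $J^{\circ}$.
	Over $C$, the map $j^{\ast}$ identifies $\mathcal{V} = R^{1} \pi_{\ast} \Q_{l}$ with $R^{1} f_{\ast} \Q_{l}$.
	We have a commutative diagram with exact rows
		\[
			\begin{CD}
				0 \to H^{1}(C, \mathcal{V}(1)) @>>> H^{2}(J^{\circ}) @>>>
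				H^{0}(C, \textstyle\bigwedge^{2} \mathcal{V})(1) \to 0
				\\
				@| @VV j^{\ast} V @VVV
				\\
				0 \to H^{1}(C, \mathcal{V}(1)) @>>> H^{2}(S^{\circ}) @>>> \Q_{l} \to 0.
			\end{CD}
		\]
	Since $H^{1}(X) = 0$, the stalks of $\mathcal{V}$ are spanned by vanishing cycles,
	and the monodromy group is open in the symplectic group (\cite[4.3.9, 4.4.1]{Del80}).
	So the upper right term is a line, spanned by the image of an ample class.
	An ample class has positive degree on the fibers of $f$.
	Hence all the vertical maps are bijective.

	The map $\Pic(J^{\circ}) \otimes \Q \to \Pic(S^{\circ}) \otimes \Q$ is surjective.
	Indeed, as $\Pic(C) = 0$, these Picard groups are those of the generic fibers,
	where $j^{\ast}$ is bijective on $\Pic^{0}$ and hits a class of positive degree.
	Now \eqref{eq: open} gives the first assertion.
	The diagram also shows that $H^{2}(J^{\circ}) = H^{1}(C, \mathcal{V}(1)) + \Alg(J^{\circ})$.
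	The map $[q]^{\ast}$ is multiplication by $q$ on the first summand and preserves the second.
	This gives the second assertion.
\end{proof}


\section{Frobenius and Verschiebung}
\label{sec: Verschiebung}

We now remove a common purely inseparable factor from $F$ and $[q]$.

\begin{Prop} \label{prop: key}
	There exist a smooth projective surface $S_{1}$,
	morphisms $a \colon S_{1} \to X$ and $b \colon S_{1} \to J$,
	and a dominant rational map $\varphi \colon S \dashrightarrow S_{1}$, all over $k$,
	with the following properties.
	\begin{enumerate}
		\item \label{item: factor}
			$a \circ \varphi = F \circ \beta$ and $b \circ \varphi = [q] \circ j$.
		\item \label{item: a}
			$H^{1}(S_{1}, \Order) = 0$, and $a^{\ast}$ is injective on $H^{2}(X, \Order)$.
		\item \label{item: b}
			$b^{\ast}$ is zero on $H^{2}(J, \Order)$.
	\end{enumerate}
\end{Prop}

\begin{proof}
	Let $\Fr$ denote the absolute $q$-th power Frobenius.
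	Put $S' = S \times_{\PP^{1}, \Fr} \PP^{1}$,
	viewed as a scheme over $\PP^{1}$ and over $k$ by the second projection.
	Let $w \colon S' \to S$ be the first projection and $\varphi \colon S \to S'$ the relative Frobenius,
	so that $w \circ \varphi = \Fr_{S}$.
	We have $\Fr_{X} = \tau \circ F$ for the semilinear automorphism $\tau = \id_{X_{0}} \times \Fr_{k}$.
	Hence $a = \tau^{-1} \circ \beta \circ w$ is a $k$-morphism with $a \circ \varphi = F \circ \beta$.

	Let $\eta$ be the generic point of $\PP^{1}$.
	The generic fiber of $S'$ is the Frobenius twist $S_{\eta}^{(q)}$.
	Define a rational map $b$ from $S'$ to $J$ over $\PP^{1}$ as the composite
		\[
			S_{\eta}^{(q)} \overset{j^{(q)}}{\longrightarrow} J_{\eta}^{(q)}
			\overset{\Ver}{\longrightarrow} J_{\eta},
		\]
	where $\Ver$ is the iterated Verschiebung.
	Its composite with the relative Frobenius of $J_{\eta}$ is $[q]$, so $b \circ \varphi = [q] \circ j$.

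	The singularities of $S'$ have the form $x y = t^{q}$ and are rational.
	Let $S_{1} \to S'$ be a resolution on which $b$ is a morphism.
	We keep the names $a$, $b$, $\varphi$ for the induced maps. This gives \eqref{item: factor}.

	\eqref{item: a}
	On $\PP^{1}$ we have $\Fr_{\ast} \Order = \Order \oplus \Order(-1)^{q - 1}$.
	Therefore
		\[
			H^{i}(S_{1}, \Order) = H^{i}(S', \Order)
			= H^{i}(S, \Order) \oplus H^{i}(S, f^{\ast} \Order(-1))^{q - 1},
		\]
	and $w^{\ast}$ is the inclusion of the first summand.
	So $a^{\ast}$ is injective.
	For $i = 1$, the summands are the spaces of sections of
	$R^{1} f_{\ast} \Order$ and $(R^{1} f_{\ast} \Order)(-1)$,
	which vanish by Prop.\ \ref{prop: coherent J}.

	\eqref{item: b}
	The map $\Ver^{\ast}$ on $H^{1}(J_{\eta}, \Order)$ is the tangent map of the dual isogeny.
	That isogeny is the relative Frobenius of the dual abelian variety, so the map is zero.
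	Let $f_{1} \colon S_{1} \to \PP^{1}$ be the projection.
	It follows that $b^{\ast} \colon R^{1} \pi_{\ast} \Order \to R^{1} f_{1 \ast} \Order$
	factors through a torsion sheaf, and so induces zero on $H^{1}(\PP^{1}, \;\cdot\;)$.
	We conclude by Prop.\ \ref{prop: coherent J}.
\end{proof}


\section{Threefolds through given surfaces}
\label{sec: threefolds}

We call a morphism $h \colon V \to Z$ of smooth projective varieties \emph{mild}
if $h^{\ast}$ is bijective on $H^{1}(\Order)$ and $H^{2}(\Order)$ and surjective on $T$.
Blow-ups along smooth centers are mild, and so are composites of mild morphisms.

\begin{Prop} \label{prop: threefold}
	Let $Z$ be a smooth projective variety of dimension $n \ge 4$
	and $W_{i} \subset Z$ finitely many disjoint smooth closed surfaces.
	Then there exist a smooth projective threefold $V$, a mild morphism $V \to Z$,
	and disjoint smooth closed surfaces $D_{i} \subset V$ mapping birationally onto $W_{i}$.
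\end{Prop}

\begin{proof}
	Let $\rho \colon \tilde{Z} \to Z$ be the blow-up along $\bigcup W_{i}$,
	with exceptional divisor $E = \sum E_{i}$.
	Choose a divisor $L$ on $Z$ so ample that $M = \rho^{\ast} L - E$ is very ample
	and $H^{r}(Z, \Order(- s L)) = 0$ for $r < n$ and $s \ge 1$.
	Let $V$ be the intersection of $n - 3$ general members of $|M|$, and put $D_{i} = V \cap E_{i}$.
	These are smooth and connected by Bertini's theorem.
	The fibers of $E_{i} \to W_{i}$ are projective spaces of dimension $n - 3$,
	on which $M$ is the hyperplane class.
	Hence the fibers of $D_{i} \to W_{i}$ are non-empty linear spaces,
	and this morphism of surfaces is birational.

	For $1 \le s \le n - 3$ we have $R \rho_{\ast} \Order(s E) = \Order$,
	so $H^{r}(\tilde{Z}, \Order(- s M)) = 0$ for $r < n$.
	The Koszul resolution of the ideal $I_{V}$ has length $n - 4$ and consists of sums of these sheaves.
	Thus $H^{r}(\tilde{Z}, I_{V}) = 0$ for $r \le 3$, which gives the condition on coherent cohomology.
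	By the weak Lefschetz theorem, $H^{2}(\tilde{Z}) \to H^{2}(V)$ is bijective.
\end{proof}

We will modify a pair $D \subset V$, consisting of a smooth surface in a smooth threefold, in two ways.
If we blow up a point of $D$, the strict transform of $D$ is its blow-up at that point.
If we blow up a smooth curve $\Gamma \subset D$, the strict transform is isomorphic to $D$,
and the exceptional divisor cuts out $\Gamma$ on it.

\begin{Prop} \label{prop: ample}
	Let $V$ be a smooth projective threefold, $D \subset V$ a disjoint union of smooth closed surfaces,
	and $B$ an ample line bundle on $D$.
	After blowing up a disjoint union of smooth curves in $D$,
	the bundle $B$ extends to an ample line bundle on the threefold.
\end{Prop}

\begin{proof}
	Choose a divisor $L$ on $V$ such that $L - D$ is ample and $L|_{D} - B$ is very ample.
	Let $\rho$ be the blow-up of $V$ along a smooth member of the latter system,
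	$E$ the exceptional divisor, and $\tilde{D} = \rho^{\ast} D - E$ the strict transform.
	Then
		\[
			\Lambda = \rho^{\ast} L - E = \rho^{\ast}(L - D) + \tilde{D}
		\]
	restricts to $B$ on $\tilde{D}$.
	Since $\tilde{D}$ is $\rho$-ample,
	$\Lambda' = \rho^{\ast}(L - D) + \varepsilon \tilde{D}$ is ample for small rational $\varepsilon > 0$.
	For small rational $\delta > 0$, the class
	$\Lambda - \delta \Lambda' = (1 - \delta) \Lambda' + (1 - \varepsilon) \tilde{D}$
	is ample on $\tilde{D}$ and positive on all curves not contained in $\tilde{D}$.
	So it is nef, and $\Lambda$ is ample.
\end{proof}


\section{Gluing}
\label{sec: gluing}

Choose closed immersions $e_{0}, e_{1}, e_{2}$ of $S$, $S_{1}$, $X$
into a projective space $\PP^{N}$, $N \ge 4$, with disjoint images.
Choose a point $o \in J$.
In $Z = X \times J \times \PP^{N}$ we have three disjoint smooth surfaces $W_{0}, W_{1}, W_{2}$, the images of
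	\[
		(\beta, j, e_{0}) \colon S \to Z, \quad
		(a, b, e_{1}) \colon S_{1} \to Z, \quad
		(\id, o, e_{2}) \colon X \to Z.
	\]
By a \emph{gluing datum} we mean the following:
\begin{itemize}
	\item
		a threefold $V$ with a mild morphism to $Z$,
		containing disjoint smooth closed surfaces $D_{0}, D_{1}, D_{2}$
		that map birationally onto $W_{0}, W_{1}, W_{2}$;
	\item
		for $i = 0, 1$, a threefold $P_{i}$ with a mild morphism to $\PP^{N}$,
		and a closed immersion $D_{i} \to P_{i}$ such that $\Alg(P_{i}) \to \Alg(D_{i})$ is surjective.
\end{itemize}
To such a datum we attach the proper scheme
	\[
		Y = P_{0} \cup_{D_{0}} V \cup_{D_{1}} P_{1}
	\]
(\cite{Fer03}).
Its singular locus is $D = D_{0} \sqcup D_{1}$,
along which it is formally given by $x y = 0$ in four variables.
Line bundles on the components glue whenever their restrictions to $D$ are isomorphic.
Nothing is attached along $D_{2}$; this surface only serves to detect cohomology classes.

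\begin{Prop} \label{prop: existence}
	There is a gluing datum for which $Y$ is projective.
\end{Prop}

\begin{proof}
	Prop.\ \ref{prop: threefold} applied to $Z$ gives $V$ and the $D_{i}$.
	Applied to the image of $e_{i}$ in $\PP^{N}$, for $i = 0, 1$,
	it gives $P_{i}$ and a surface $D_{i}' \subset P_{i}$ birational to $D_{i}$.
	Two birational smooth projective surfaces become isomorphic after blowing up points on both.
	Performing these blow-ups in $V$ and $P_{i}$, we may assume that $D_{i}' = D_{i}$.
	Next we blow up $P_{i}$ successively along smooth curves in $D_{i}$ whose classes span $\Alg(D_{i})$.
	This gives a gluing datum.
	Finally, choose ample line bundles on $P_{0}$ and $P_{1}$
	and apply Prop.\ \ref{prop: ample} to their restrictions to $D$.
	We obtain a line bundle on $Y$ that is ample on each component.
\end{proof}

\begin{Prop} \label{prop: cohomology of Y}
	For any gluing datum, we have $H^{1}(Y, \Order) = H^{2}(Y, \Order) = 0$ and
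		\[
			T(Y) \cong \Ker(F^{\ast} - q \mid T(X)).
		\]
\end{Prop}

\begin{proof}
	By Prop.\ \ref{prop: coherent J} and \ref{prop: key},
	the group $H^{1}(\Order)$ vanishes for all of $X$, $J$, $V$, $P_{i}$, $D_{i}$.
	Also $H^{2}(P_{i}, \Order) = 0$ and $T(P_{i}) = 0$.
	The dual graph of $Y$ is a tree.
	Hence the Mayer-Vietoris sequence and the K\"unneth formula show that $H^{1}(Y, \Order) = 0$
	and that $H^{2}(Y, \Order)$ is the kernel of
		\begin{equation} \label{eq: matrix}
			\begin{aligned}
				H^{2}(X, \Order) \oplus H^{2}(J, \Order) & \to H^{2}(S, \Order) \oplus H^{2}(S_{1}, \Order), \\
				(\xi, \zeta) & \mapsto (\beta^{\ast} \xi + j^{\ast} \zeta, \; a^{\ast} \xi + b^{\ast} \zeta).
			\end{aligned}
		\end{equation}
	Here $b^{\ast} = 0$, while $a^{\ast}$ and $j^{\ast}$ are injective. So the kernel is zero.

	In the same way, $H^{2}(Y)$ is the kernel of
		\[
			H^{2}(V) \oplus H^{2}(P_{0}) \oplus H^{2}(P_{1}) \to H^{2}(D_{0}) \oplus H^{2}(D_{1}).
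		\]
	On the subspaces $\Alg = \Pic \otimes \Q_{l}$, this map is surjective by assumption,
	and its kernel is $\Alg(Y)$ by gluing of line bundles.
	The snake lemma gives
		\[
			T(Y) = \Ker \bigl( T(V) \to T(D_{0}) \oplus T(D_{1}) \bigr).
		\]
	The map $T(X) \oplus T(J) \to T(V)$ is surjective by the K\"unneth formula and mildness.
	It is injective, since the restrictions of $(\xi, \zeta)$ to $D_{2}$ and $D_{0}$
	are $\xi$ and $\beta^{\ast} \xi + j^{\ast} \zeta$, and $j^{\ast}$ is injective by Prop.\ \ref{prop: etale J}.
	Thus $T(Y)$ is the kernel of the map \eqref{eq: matrix} with $T$ in place of $H^{2}(\Order)$.

	The map $\varphi^{\ast} \colon T(S_{1}) \to T(S)$ is injective.
	By Prop.\ \ref{prop: key} \eqref{item: factor} and \ref{prop: etale J},
	the kernel is therefore given by the equations
		\[
			\beta^{\ast} \xi + j^{\ast} \zeta = 0, \qquad
			\beta^{\ast} F^{\ast} \xi + q \, j^{\ast} \zeta = 0.
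		\]
	Both $\beta^{\ast}$ and $j^{\ast}$ are bijective.
	So the first equation determines $\zeta$ from an arbitrary $\xi$,
	and the second then says that $F^{\ast} \xi = q \xi$.
\end{proof}

With \eqref{eq: corank} and Prop.\ \ref{prop: Tate},
this proves the part of Thm.\ \ref{thm: main} that concerns $Y$.


\section{Thickening and contraction}
\label{sec: contraction}

Fix a gluing datum as in Prop.\ \ref{prop: existence} and an embedding of $Y$ into a projective space $\PP$.
Since $Y$ is a local complete intersection, it has a normal bundle $\mathcal{N}$.
This surjects onto $\mathcal{T} = \mathcal{E}xt^{1}(\Omega_{Y}^{1}, \Order_{Y})$, a line bundle on $D$.
By Serre vanishing and duality, we may choose $d \ge 1$ with the following properties.
\begin{enumerate}
	\item[(a)]
		$H^{1}(Y, \mathcal{N}(i d)) = 0$ for $i \ge 1$.
	\item[(b)]
		$\mathcal{T}(d)$ is very ample on $D$, and all its sections lift to $\mathcal{N}(d)$.
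	\item[(c)]
		$H^{r}(Y, \Order(i d)) = 0$ if $r > 0$ and $i > 0$, and also if $r < 3$ and $i < 0$.
\end{enumerate}
Choose $\nu \in H^{0}(Y, \mathcal{N}(d))$ whose image in $\mathcal{T}(d)$ vanishes
on a smooth divisor $\Gamma \subset D$.
It meets both $D_{0}$ and $D_{1}$.

Let $Q$ be the completion of the graded ring $\bigoplus_{i \ge 0} H^{0}(\PP, \Order(i d))$ at its vertex,
and $\mathcal{P} \to \Spec Q$ the blow-up of the closed point.
The exceptional divisor is $\PP$.
Its $i$-th infinitesimal neighborhood $\PP_{i}$ is
that of the zero section in the total space of $\Order(-d)$.
Locally, $\PP_{i}$ is the product of $\PP$ with $\Spec k[t] / (t^{i + 1})$.

\begin{Prop} \label{prop: thickening}
	There is a closed subscheme $\YY \subset \mathcal{P}$ with $\YY \cap \PP = Y$,
	in which $Y$ is a Cartier divisor with conormal bundle $\Order_{Y}(d)$,
	with the following properties.
	The scheme $\YY$ is regular outside $\Gamma$.
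	At a closed point of $\Gamma$, its completed local ring is
		\begin{equation} \label{eq: node}
			k[[x, y, u, v, t]] / (x y - t u),
		\end{equation}
	with $Y$ defined by $t = 0$ and $V$ by $x = t = 0$.
\end{Prop}

\begin{proof}
	We construct compatible closed subschemes $Y_{i} \subset \PP_{i}$ with $Y_{0} = Y$,
	locally flat over $k[t] / (t^{i + 1})$.
	This condition does not depend on the trivialization of $\Order(d)$.
	Given $Y_{i - 1}$, such extensions exist locally because $Y$ is a local complete intersection,
	and they form a torsor under the sheaf $\mathcal{N}(i d)$ (\cite[\S 6, \S 9]{Har10}).
	By (a), they exist globally.
	For $i = 1$, the preimage of $Y$ under $\PP_{1} \to \PP$ trivializes the torsor,
	and we take the extension that corresponds to $\nu$.
	By Grothendieck's existence theorem, the $Y_{i}$ come from a closed subscheme $\YY \subset \mathcal{P}$.
	Flatness shows that $Y$ is a Cartier divisor with the stated conormal bundle,
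	and that $\YY$ is regular at the smooth points of $Y$.

	At a closed point of $D$, choose formal coordinates $x, y, u, v, z_{1}, z_{2}, \dots$ on $\PP$
	such that $Y$ is defined by $x y$ and the $z_{r}$, and $V \subset Y$ by $x$.
	Then $\YY$ is defined by lifts of these equations.
	After eliminating the $z_{r}$, its completed local ring becomes $k[[x, y, u, v, t]] / (x y - t \gamma)$,
	where $\gamma(0, 0, u, v, 0)$ is, up to a unit, the image of $\nu$ in $\mathcal{T}(d)$.
	Outside $\Gamma$, the series $\gamma$ is a unit and the ring is regular.
	On $\Gamma$, we may take $\gamma$ as the coordinate $u$, after interchanging $u$ and $v$ if necessary.
	The ring \eqref{eq: node} is singular only along $x = y = t = u = 0$, which is $\Gamma$.
	Every point of $\YY$ specializes to a closed point of $Y$, so $\YY$ is regular outside $\Gamma$.
\end{proof}

\begin{Prop} \label{prop: CM}
	The ring $R = H^{0}(\YY, \Order)$ is a complete Cohen-Macaulay local domain of dimension four
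	with residue field $k$.
	Its punctured spectrum $U$ is the regular scheme $\YY \setminus Y$.
\end{Prop}

\begin{proof}
	The scheme $\YY$ is normal by Prop.\ \ref{prop: thickening}, and connected since $Y$ is.
	So $R$ is a normal domain, finite over $Q$, and hence complete and local with residue field $k$.
	Outside the closed point, $\YY \to \Spec Q$ is a closed immersion.
	Therefore $\YY \to \Spec R$ is an isomorphism over $U$, and the preimage of $U$ is $\YY \setminus Y$.
	The dimension formula gives $\dim R = 4$.

	Let $r = 1$ or $2$.
	By (c), Prop.\ \ref{prop: cohomology of Y} and the theorem on formal functions, $H^{r}(\YY, \Order) = 0$.
	For $i \ge 1$, the quotient $\Order(i Y) / \Order((i - 1) Y)$ is $\Order_{Y}(- i d)$,
	which has no $H^{r}$ by (c).
	Hence
		\[
			H^{r}(U, \Order) = \varinjlim_{i} H^{r}(\YY, \Order(i Y)) = 0.
		\]
	So the local cohomology of $R$ vanishes in degrees $2$ and $3$.
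	It vanishes in degrees $0$ and $1$ by normality.
\end{proof}


\section{The Brauer group of the punctured spectrum}
\label{sec: Brauer}

Let $\rho \colon \YY' \to \YY$ be the blow-up of the closed subscheme $V$, and put $Y' = \rho^{\ast} Y$.

\begin{Prop} \label{prop: resolution}
	The scheme $\YY'$ is regular, and $\YY' \setminus Y' = U$.
	The divisor $Y'$ is the threefold attached to the gluing datum
	in which $V$ is replaced by its blow-up $V'$ along $\Gamma$.
\end{Prop}

\begin{proof}
	Outside $\Gamma$, the divisor $V$ is Cartier and $\rho$ is an isomorphism.
	The blow-up of \eqref{eq: node} along $(x, t)$ has two regular charts.
	In the first, $x = t x'$ and $u = x' y$, the coordinates are $x', y, t, v$, and $Y'$ is given by $t = 0$.
	In the second, $t = x t'$ and $y = t' u$, the coordinates are $x, t', u, v$, and $Y'$ is given by $x t' = 0$.
	The divisors $t = 0$ in the first chart and $x = 0$ in the second
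	form the blow-up of $V$ along $y = u = 0$.
	The divisor $t' = 0$ maps isomorphically onto the component $y = t = 0$ of $Y$.
	The two meet transversally in the strict transform of $D$.
\end{proof}

\begin{Prop} \label{prop: Brauer}
	The group $\Br(U)\{l\}$ contains a subgroup of finite index isomorphic to $\Br(Y')\{l\}$.
\end{Prop}

\begin{proof}
	The Mayer-Vietoris sequences for $Y$ and $Y'$ show that $R \rho_{\ast} \Order_{Y'} = \Order_{Y}$.
	By (c), we get $H^{2}(Y', \rho^{\ast} \Order(i d)) = 0$ for $i \ge 1$.
	So line bundles on $Y'$ lift to all infinitesimal neighborhoods,
	and $\Pic(\YY') \to \Pic(Y')$ is surjective by Grothendieck's existence theorem.
	By proper base change, $\YY'$ and $Y'$ have the same cohomology with coefficients in $\Q_{l} / \Z_{l}(1)$.
	The Kummer sequence now gives $\Br(\YY')\{l\} \cong \Br(Y')\{l\}$.

	The singular locus $D$ of $Y'$ is regular of codimension two in $\YY'$.
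	By purity (\cite[\S 3.7]{CTS21}), removing it does not change $\Br(\YY')\{l\}$,
	and there is an exact sequence
		\[
			0 \to \Br(\YY')\{l\} \to \Br(U)\{l\} \to H_{\et}^{1}(Y' \setminus D, \Q_{l} / \Z_{l}).
		\]
	The last group is finite if $H^{1}(Y' \setminus D) = 0$.
	We have $H^{1}(P_{i}) = H^{1}(V') = 0$.
	By the Gysin sequence, it is then enough to know that the class of $D_{i}$ in $H^{2}(P_{i})$ is non-zero
	and that the classes of $D_{0}$ and $D_{1}$ in $H^{2}(V')$ are independent.
	The first holds because $P_{i}$ is projective.
	For the second, the fiber of $V' \to V$ over a point of $\Gamma \cap D_{i}$
	has intersection number one with $D_{i}$ and is disjoint from $D_{1 - i}$.
\end{proof}

Prop.\ \ref{prop: cohomology of Y} applies to $Y'$ by Prop.\ \ref{prop: resolution}.
Thus Thm.\ \ref{thm: main} follows from
Prop.\ \ref{prop: Tate}, \ref{prop: CM}, \ref{prop: Brauer} and \eqref{eq: corank}.

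\begin{proof}[Proof of Thm.\ \ref{thm: BSD}]
	For a smooth projective surface $X_{0}$ over a finite field,
	finiteness of $\Br(X_{0})\{l\}$ is equivalent to the Tate conjecture for divisors (\cite[Thm.\ 5.2]{Tat68}).
	Under (G) or (L), it holds whenever $H^{1}(X_{0}, \Order) = 0$ by Thm.\ \ref{thm: main}.
	Yuan \cite{Yua21} proved that the Tate conjecture for divisors on the surfaces over finite fields
	with $H^{1}(\Order) = 0$ implies it for all smooth projective surfaces over finite fields;
	the reduction does not change the characteristic.

	If $X_{0}$ is a regular projective model of a smooth projective geometrically connected curve over $K$,
	then $\Br(X_{0})\{l\}$ has the same corank as the $l$-primary Tate-Shafarevich group of the Jacobian
	(\cite[\S 4]{Gro68}).
	Every abelian variety $A$ over $K$ is an isogeny factor of such a Jacobian,
	so $\Sha(A)\{l\}$ is finite.
	By \cite[Chap.\ I, Thm.]{KT03},
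	the group $\Sha(A)$ is then finite and the Birch and Swinnerton-Dyer conjecture holds.
	Finite generation of the Weil-\'etale cohomology follows from \cite[Thm.\ 1.1]{GS20}.

	Conversely, suppose that all the groups $\Sha(A)$ are finite.
	The fibration $S \to \PP^{1}$ is defined over a finite extension of $\F_{q}$.
	Neither this extension nor the blow-up decreases the corank of the Brauer group.
	Hence $\Br(X_{0})\{l\}$ is finite by \cite[\S 4]{Gro68},
	and so are $\Br(Y)\{l\}$ and $\Br(U)\{l\}$ by Thm.\ \ref{thm: main}.
\end{proof}


\end{document}
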